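\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Bn}{\mathcal{B}_{n+1}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Dk}{\mathbb{D}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\lc}{\ell_{\rm c}}
\newcommand{\lay}{\rightsquigarrow}

\title{Universal Bounds on Topology Change\\ in Cobordisms to Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Along a smooth cobordism to nothing the internal manifold $\Cn$ undergoes one topology change for each critical submanifold of a radial Morse-Bott function. Existing results bound the number of changes from below, and suggest that it grows with the complexity of $\Cn$. We show that it is universally bounded. For $n\geq3$ and any stable tangential structure, gauge bundles included, every connected null-bordant $\Cn$ can be taken to nothing in at most four topology changes. Three suffice if $n=6$ or if some bordism to nothing has even Euler characteristic, and for every $n\geq 3$ there are tori with discrete Wilson lines that need exactly three. For spin structures we find the exact minimum for null-bordant surfaces, for all three- and six-manifolds, and for simply connected five- and seven-manifolds: it is one for boundaries of disc bundles and two otherwise. This covers every Calabi-Yau threefold. The periodic three-torus needs two changes, rather than the thirteen of its known Bubble of Nothing.
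\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

String theory accounts for a four-dimensional world by placing its extra dimensions on a compact manifold $\Cn$. The stability of the resulting vacuum depends on how the topology of this manifold can change, and the most drastic change removes it altogether. In Witten's \emph{Bubble of Nothing} (BoN) \cite{Witten} an internal circle closes off as the boundary of a disc, and spacetime ends on an expanding wall. For a general compactification the disc is replaced by a bordism $\Bn$ with boundary $\Cn$, over which the spin structure, gauge bundles and other data must extend. The \textbf{Cobordism Conjecture} \cite{MV} asserts that in quantum gravity such endings always exist, once suitable defects are included. It does not say what they look like, and explicit constructions remain difficult \cite{GMSV,FHW}.

Ruiz \cite{Ruiz} proposed to describe their internal structure through \textbf{Morse-Bott theory}. The radial coordinate is regarded as a function on $\Bn$, and each connected component of its critical set counts as one topology change. He bounded the homology of $\Bn$ in terms of that of $\Cn$, and used the Morse-Bott inequalities to bound the number of changes from below. A surface of genus $g\geq1$ needs $g$ changes if the critical loci are points and circles. The BoN of \cite{GMSV} for the periodic three-torus has thirteen, and he suggested that this might be minimal once the spin structure is taken into account. Later work treats circles with duality monodromy, whose bordisms have genus controlled by commutator length \cite{HR}, and surfaces with discrete bundles \cite{DR}. In the mathematics literature, the analogous count with isolated critical points is the Morse complexity of a null-bordism, which can be arbitrarily large \cite{MTW}. These results leave open how many topology changes a general compactification really needs.

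The \textbf{goal of this paper} is to answer that question. Let $\ell(\Cn)$ be the least number of topology changes, over all smooth bordisms to nothing with a given structure $\g$ and all radial Morse-Bott functions on them. Let $\lc(\Cn)$ be the same minimum when the internal manifold must stay connected. For closed, connected and null-bordant $\Cn$ we prove the following.
\begin{itemize}
\item \textbf{Universal bound.} For every $n\geq3$ and every $\g$, $\ell(\Cn)\leq4$. If $n=6$, or if $\Cn$ has a bordism to nothing of even Euler characteristic, then $\ell(\Cn)\leq3$. The latter bound is attained for every $n\geq3$.
\item \textbf{Exact values.} For spin structures, $\ell(\mathcal C_2)=1$. If $n=3$ or $6$, or if $n=5$ or $7$ and $\Cn$ is simply connected, then $\ell=\lc$ equals one when $\Cn$ bounds a spin disc bundle and two otherwise. For the periodic three-torus it equals two.
\item \textbf{Connected internal manifolds.} If $n\geq3$ and the classifying space of $\g$ is simply connected, $\lc(\Cn)\leq\lceil n/2\rceil+1$. With finite gauge groups $\lc$ is unbounded in each dimension.
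\end{itemize}
We do not know whether four changes are ever necessary. As in \cite{Ruiz}, the statements are topological, and we make no claim that the bordisms solve the equations of motion.

The proofs build on classical ideas. The relation between surgery and cutting and pasting along hypersurfaces is developed in \cite{KKNO}, and merging two handles into one critical circle goes back to Asimov \cite{Asimov}. We also use that a manifold with a free involution bounds an interval bundle \cite{CF}, and a finite version of the Eilenberg-Mazur swindle \cite{Mazur}. The new step is to fold an arbitrary bordism so that all its handles become independent, and then absorb them into a single connected critical locus while preserving the structure $\g$.

Section \ref{sec:count} fixes the definitions and reviews the surgery we need. In section \ref{sec:bounds} we prove the upper bounds. Section \ref{sec:examples} obtains the exact values for spin compactifications, and section \ref{sec:lower} gives the examples that need three changes. We conclude in section \ref{sec:conc}. Appendix \ref{app:handles} deals with handles of index $1$ and $n$.

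\section{Counting topology changes}
\label{sec:count}

\subsection{Radial functions and their critical loci}

All manifolds are smooth and compact. A \emph{structure} $\g$ is a fibration $B\g\to BO$, with $B\g$ pointed and path connected, and a $\g$-manifold carries a lift of its stable tangent bundle to $B\g$. This includes orientations, spin, pin and twisted spin structures, gauge bundles, and flux classes in cohomology. A stable framing determines a $\g$-structure. We write $\overline M$ for $M$ with the opposite structure, so that $M\times[0,1]$ has boundary $M\sqcup\overline M$.

Let $\Cn$ be a closed connected $\g$-manifold. A \emph{bordism to nothing} is a connected $\g$-manifold $\Bn$ with boundary $\Cn$, and we assume that one exists. A \emph{radial function} is a Morse-Bott function $\rho:\Bn\to\mathbb R$ that attains its minimum exactly on $\Cn$ and has no critical points there. Each connected component $N$ of its critical set is a \emph{critical locus}, and counts as one topology change. The Hessian splits the normal bundle of $N$ as $E_-\oplus E_+$, and the rank of $E_-$ is the \emph{index}. Crossing $N$ attaches the handle \cite{Bott}
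\begin{equation}\label{e.handle}
D(E_-)\times_N D(E_+)\qquad\text{along}\qquad S(E_-)\times_N D(E_+)\;,
\end{equation}
where $D$ and $S$ denote disc and sphere bundles. Conversely, any such attachment gives a bordism with $N$ as its only critical locus, and these bordisms can be stacked. A locus with $E_+=0$ is a \emph{cap}, where a sphere bundle closes off. A locus with $E_-=0$ is a \emph{birth}, where one appears.

We define $\ell(\Cn)$ as the least number of critical loci over all pairs $(\Bn,\rho)$. For $\lc(\Cn)\geq\ell(\Cn)$ we allow only radial functions with no births and with connected regular fibres. If there is a single locus it is a cap, so
\begin{equation}\label{e.one}
\ell(\Cn)=1\iff\lc(\Cn)=1\iff\Cn\text{ is the $\g$-boundary of a linear disc bundle.}
\end{equation}
Here the base of the bundle is closed and connected, and the fibre may be a disc of any positive dimension, including an interval.

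It helps to recall what the Morse-Bott inequalities control. Let $\beta$ be the total Betti number with $\Z_2$ coefficients. By the Thom isomorphism a locus $N$ adds at most $\beta(N)$ to $\beta(\Bn,\Cn)$. The exact sequence of the pair and Lefschetz duality give $\beta(\Cn)\leq2\beta(\Bn,\Cn)$. Hence
\begin{equation}\label{e.weighted}
\sum_j\beta(N_j)\geq\tfrac12\beta(\Cn)\;.
\end{equation}
The inequality concerns the total homology of the loci. It leaves room for a few loci of large homology, which is what we will construct.

\subsection{Connected sums and layers of surgeries}
\label{ss:layers}

Let $n\geq3$. A \emph{based manifold} is a closed connected $\g$-manifold of dimension $n$ with an embedded disc on which the structure is identified with the standard one. These discs define the connected sum. Up to $\g$-diffeomorphism it is commutative and associative, has unit $\Sp^n$, and commutes with taking opposites. Sliding the base disc along a path, together with its trivialization, changes nothing. On a stably framed manifold all base discs compatible with the framing are equivalent, because $\pi_1SO(n)\to\pi_1SO$ is onto.

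Connected sums can also be taken along a bordism. Suppose it contains a \emph{vertical tube} $\Dk^n\times[0,1]$, on which $\rho$ is the second coordinate and the structure is trivialized. Summing with $U\times[0,1]$ along the tube adds a summand $U$ at both of its ends, and leaves the critical loci unchanged.

A surgery on a framed $k$-sphere replaces $\Sp^k\times\Dk^{n-k}$ by $\Dk^{k+1}\times\Sp^{n-1-k}$. We always require that the structure be extended over its trace. For based manifolds we write
\begin{equation}
M\lay M'
\end{equation}
if $M'$ is obtained from $M$ by surgery on a finite, possibly empty, set of \emph{disjoint} spheres that avoid the base disc and have dimensions $1\leq k\leq n-2$. We call this a \textbf{layer}. The dimensions within a layer need not agree. Surgery on the belt spheres undoes a layer, so the relation is symmetric. It is also preserved by connected sums and by taking opposites.

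A \emph{trivial} $k$-surgery, on a standard sphere inside a ball, adds a summand $P_{k+1}$, where
\begin{equation}
P_j=\Sp^j\times\Sp^{n-j}\;,\qquad 1\leq j\leq n-1\;,
\end{equation}
is framed by its standard embedding in $\Sp^{n+1}$. This framing extends over both sides of the embedding, and $P_j\simeq P_{n-j}\simeq\overline{P_j}$. Thus a trivial $(n-1-k)$-surgery adds $P_k$. A \emph{trivial pair}, consisting of a trivial $k$-surgery and a trivial $(n-1-k)$-surgery, adds $P_{k+1}\cs P_k$.

Modulo two, trivial pairs move a summand $P_j$ to any other value of $j$. This gives a \textbf{parity rule}: by adding trivial pairs, a connected sum of $q$ of the $P_j$ can be brought to the form
\begin{equation}\label{e.parity}
S\cs S\cs D\;,\qquad D=\begin{cases}\Sp^n&q\text{ even,}\\ P_1\text{ or }P_2\text{, as we prefer}&q\text{ odd,}\end{cases}
\end{equation}
where $S\simeq\overline S$ is again a sum of $P_j$'s.

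\section{Universal bounds from Morse-Bott handles}
\label{sec:bounds}

We need three ingredients: a locus that performs many surgeries at once, a supply of births and caps, and a way of turning a whole bordism into one layer. Throughout this section $n\geq3$.

\subsection{Many surgeries at a single locus}

\paragraph*{Exchange lemma.} \emph{Consider two families of $m\geq1$ surgeries each, all disjoint, on spheres of dimensions $k_i$ and $n-1-k_i$ respectively, with $1\leq k_i\leq n-2$. Denote the result of the surgeries by a star.}
\begin{enumerate}
\item[(a)] \emph{If both families lie in one based manifold $L$, there is a $\g$-bordism from $L$ to $L^*$ with a single critical locus. It is the connected sum of the trace of the surgeries with $\Sp^1\times\Sp^n$.}
\item[(b)] \emph{If the first family lies in $L_1$ and the second in $L_2$, then for any based $U_1,U_2$ there is a connected $\g$-bordism with a single critical locus}
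\begin{equation}\label{e.exchange}
(L_1\cs U_1)\sqcup(L_2\cs U_2)\;\longrightarrow\;(L_1^*\cs U_2)\sqcup(L_2^*\cs U_1)\;.
\end{equation}
\end{enumerate}
\emph{In both cases the locus has index one and trivial normal bundle of rank two, and equals}
\begin{equation}
N=\#_{i=1}^m\left(\Sp^{k_i}\times\Sp^{n-1-k_i}\right).
\end{equation}

\paragraph*{Proof.} Form the boundary connected sum of the handles $\Dk^{k_i+1}\times\Dk^{n-k_i}$, joining them along their corners. This is an $(n+1)$-ball $\Delta$ whose boundary splits as
\begin{equation}
\partial\Delta=T\cup\left(N\times[-1,1]\right)\cup T'\;,\qquad T=\natural_i\,\Sp^{k_i}\times\Dk^{n-k_i}\;,\qquad T'=\natural_i\,\Dk^{k_i+1}\times\Sp^{n-1-k_i}\;.
\end{equation}
In case (b) put $L=L_1\sqcup L_2$. The spheres have codimension at least two, so the attaching regions of each family can be joined by disjoint arcs to a small ball next to the base disc. Thickening the arcs gives disjoint embeddings in $L$ of $T$, for the first family, and of $T'$, for the second. The trace $W$ of all $2m$ surgeries is then $L\times[0,1]$ with two copies $\Delta_1,\Delta_2$ of $\Delta$ attached, the first along $T$ and the second along $T'$.

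Since $\Delta$ is contractible, the trivialization at the base disc extends over each $\Delta_j$. Each handle has a reflection preserving both of its faces. We can therefore choose the parametrizations so that the structure is the standard one on $\Delta_1$ and the opposite one on $\Delta_2$. Remove a concentric open ball from each $\Delta_j$ and glue the two new boundary spheres by the identity. The structures match, and we obtain a $\g$-bordism with the same boundary as $W$,
\begin{equation}
V=\left(L\times[0,1]\right)\cup\left(\partial\Delta\times[-1,1]\right),\qquad\text{glued along }\left(T\times\{-1\}\right)\sqcup\left(T'\times\{1\}\right).
\end{equation}
In case (a) this is $W\cs(\Sp^1\times\Sp^n)$, and in case (b) it is the connected sum of the two traces.

The pieces $T\times[-1,1]$ and $T'\times[-1,1]$ are each glued along one end only, so they merely lengthen the collar $L\times[0,1]$. What remains is $N\times[-1,1]\times[-1,1]$, glued along its two opposite sides $N\times\{\pm1\}\times[-1,1]$. This is a handle \eqref{e.handle} in which $E_-$ and $E_+$ are trivial line bundles. That proves (a).

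For (b), follow a vertical tube that starts in the interior of $T\subset L_1$. It runs through $T\times[-1,1]$, misses the handle, and ends on $T\times\{1\}$. The latter is the copy of $T$ inserted by the second family of surgeries, so it lies in $L_2^*$. In the same way a tube starting in $T'\subset L_2$ ends in $L_1^*$. By our choice of gluing, the trivializations along these tubes agree at both ends with those transported from the base discs. Summing with $U_1$ along the first tube and with $U_2$ along the second gives \eqref{e.exchange}. \hfill$\square$

\subsection{Births and caps}
\label{ss:caps}

For any based $Z$, the product $Z\times[-1,1]$ provides a birth or a cap for $Z\sqcup\overline Z$, with locus $Z$. Twisted interval bundles do the same for connected manifolds.

\paragraph*{Cap lemma.} \emph{For every based $Z$, the manifold $Z\cs\overline Z\cs P_1$ is the $\g$-boundary of an interval bundle over a closed connected manifold. If $n=6$, so is $Z\cs\overline Z$.}

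\paragraph*{Proof.} Suppose $H$ is a stably framed interval bundle over a closed connected $F$, with connected boundary $D$. Remove from $H$ and from $Z\times[-1,1]$ the part lying over a disc, and glue fibre to fibre. The result is an interval bundle over $F\cs Z$, with a $\g$-structure and with boundary $D\cs Z\cs\overline Z$. It is thus enough to find $H$ with $D=P_1$ and, for $n=6$, with $D=\Sp^6$.

For the second, take the parallelizable manifold $\mathbb{RP}^7$ and remove an open ball. What is left is an interval bundle over $\mathbb{RP}^6$.

For the first, consider the mapping torus of the rotation ${\rm diag}(-1,-1,1,\dots,1)$ of $\Sp^n$. It is diffeomorphic to $\Sp^1\times\Sp^n$, so it admits a stable framing. Let $H$ be the mapping torus of the band $|x_1|\leq\frac12$, an interval bundle over the mapping torus of the equator. The rotation swaps the two complementary discs, so the complement of $H$ is a single copy of $\Sp^1\times\Dk^n$. Every stable framing of $\Sp^1\times\Dk^n$ becomes the standard one after reparametrizing by a loop in $O(n)$. Hence $\partial H\simeq P_1$ as framed manifolds. \hfill$\square$

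\vspace{0.25cm}
These boundaries are isomorphic to their opposites, so the lemma provides births as well as caps. Its loci are non-orientable. They can be avoided at the cost of one more locus:
\begin{itemize}
\item A critical point of index one takes $Z\sqcup\overline Z$ to $Z\cs\overline Z$.
\item A critical circle takes $Z\sqcup\overline Z$ to $Z\cs\overline Z\cs P_2$. To see this, take $f(x,y)=|y|^2-x_3^2$ on $\Sp^2\times\mathbb R^{n-1}$. The region $-\frac12\leq f\leq1$ is a framed bordism from $\Sp^n\sqcup\Sp^n$ to $P_2$, whose only critical locus is the equator of $\Sp^2\times\{0\}$. Now sum with $Z$ and $\overline Z$ along vertical tubes starting on the two spheres.
\end{itemize}

\subsection{Folding a bordism into one layer}

The handles of a bordism generally run over one another, so they do not form a layer. They can be made independent by placing all the intermediate levels side by side.

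\paragraph*{Folding lemma.} \emph{Let $W$ be a bordism of $\Cn$ to nothing. There are based manifolds $X,X'$ and a layer of $m$ surgeries such that}
\begin{equation}\label{e.fold}
X\lay X'\;,\qquad \Cn\cs X'\simeq X\;,\qquad m\equiv\chi(W)+1\pmod 2\;.
\end{equation}

\paragraph*{Proof.} In Appendix \ref{app:handles} we obtain from a handle decomposition of $W$ a based manifold $R'$ and a chain
\begin{equation}\label{e.chain}
\Cn\cs R'=M_0\lay M_1\lay\dots\lay M_r=R'
\end{equation}
with $m\equiv\chi(W)+1$ surgeries in total. Set
\begin{equation}
X=M_0\cs M_1\cs\cdots\cs M_{r-1}\;,\qquad X'=M_1\cs M_2\cs\cdots\cs M_r\;.
\end{equation}
Perform the layer $M_j\lay M_{j+1}$ in the summand $M_j$ of $X$. Surgeries in different summands are disjoint, so together they form one layer $X\lay X'$. Finally, $\Cn\cs M_r=M_0$ gives $\Cn\cs X'\simeq X$. \hfill$\square$

\subsection{The universal bound}
\label{ss:main}

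Take $X$, $X'$ and $m$ as in \eqref{e.fold}. Give each $k$-surgery in $X$ a partner, namely a trivial $(n-1-k)$-surgery in a separate sphere $\Sp^n$. Add also $t$ trivial pairs, each with one member in $X$ and the other in $\Sp^n$. The effect of all these surgeries is
\begin{equation}
\Sp^n\lay Q_1\;,\qquad X\lay X'\cs Q_2\;,
\end{equation}
where $Q_1$ is a sum of $m+t$ of the $P_j$ and $Q_2$ is a sum of $t$ of them. By \eqref{e.parity} we can choose the pairs so that $Q_1\cs Q_2\simeq S\cs S\cs D$, with $D$ governed by the parity of $m$. Repeating a pair twice if necessary, we may assume $t\geq1$. Define
\begin{equation}
Z=X\cs S\;,\qquad Y=X\cs Q_1\cs Q_2\;,
\end{equation}
and apply part (b) of the exchange lemma with
\begin{equation}
L_1=\Sp^n\;,\qquad U_1=\Cn\;,\qquad L_2=X\cs Q_1\;,\qquad U_2=\overline X\cs Q_2\;.
\end{equation}
The four manifolds in \eqref{e.exchange} are then
\begin{align}
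L_1\cs U_1&=\Cn\;,& L_2\cs U_2&=X\cs\overline X\cs Q_1\cs Q_2\simeq Z\cs\overline Z\cs D\;,\\
L_1^*\cs U_2&=Q_1\cs\overline X\cs Q_2\simeq\overline Y\;,& L_2^*\cs U_1&=X'\cs Q_2\cs Q_1\cs\Cn\simeq Y\;,
\end{align}
where the last identity uses \eqref{e.fold}. The two outgoing components are opposite, so one cap $Y\times[-1,1]$ removes both. We have built the sequence
\begin{equation}\label{e.sequence}
\Cn\;\longrightarrow\;\Cn\sqcup\left(Z\cs\overline Z\cs D\right)\;\xrightarrow{\ \text{exchange}\ }\;\overline Y\sqcup Y\;\xrightarrow{\ \text{cap}\ }\;\emptyset\;.
\end{equation}
It remains to count the loci in the first arrow, using section \ref{ss:caps}.
\begin{itemize}
\item If $\chi(W)$ is even, $m$ is odd. With $D=P_1$ the first arrow is a single birth. With $D=P_2$ it is the birth of $Z\sqcup\overline Z$ followed by a critical circle.
\item If $\chi(W)$ is odd, $m$ is even and $D=\Sp^n$. The first arrow is the birth of $Z\sqcup\overline Z$ followed by a critical point. For $n=6$ a single birth suffices.
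\end{itemize}
We conclude that for every $n\geq3$, every structure $\g$ and every connected null-bordant $\Cn$,
\begin{equation}\label{e.main}
\boxed{\ \ell(\Cn)\leq\begin{cases}3&\text{if $n=6$, or if some bordism to nothing has even $\chi$,}\\ 4&\text{in all cases.}\end{cases}\ }
\end{equation}
The bound of four is always achieved with loci whose normal bundles are trivial, and which are therefore $\g$-manifolds themselves.

For spin seven-manifolds with arbitrary gauge bundles, a connected sum with $\mathbb{HP}^2$ changes the parity of $\chi(W)$. Three changes thus suffice for $n=7$ as well as for $n=6$, the two cases relevant to four-dimensional vacua.

\subsection{Keeping the internal manifold connected}
\label{ss:connected}

In \eqref{e.sequence} a second component of the internal space appears at a local minimum of $\rho$. One may prefer to exclude this. The exchange lemma then processes a chain of layers from both ends at once.

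\paragraph*{Halving lemma.} \emph{Suppose $\Cn=M_0\lay M_1\lay\dots\lay M_{2s}=\Sp^n$, with $s\geq1$ and $m$ surgeries in total. Then $\lc(\Cn)\leq s+2$. If $m$ is odd or $n=6$, then $\lc(\Cn)\leq s+1$.}

\paragraph*{Proof.} Put $L_j=M_j\cs\overline{M_{2s-j}}$. Since layers can be reversed,
\begin{equation}
\Cn=L_0\lay L_1\lay\dots\lay L_s=M_s\cs\overline{M_s}\;,
\end{equation}
again with $m$ surgeries in total. Give each surgery a trivial partner of complementary dimension in the same manifold. By part (a) of the exchange lemma each layer then costs at most one locus. The partners leave behind $m$ summands $P_j$, which we carry along. Including trivial pairs in the last exchange, we arrive by \eqref{e.parity} at $Z\cs\overline Z\cs D$, with $Z=M_s\cs S$. If $m$ is odd or $n=6$, the cap lemma removes this manifold with one more locus. Otherwise we begin with one trivial surgery at an isolated critical point, which makes the number of summands odd. There are no births, and all regular fibres are connected. \hfill$\square$

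\vspace{0.25cm}
If $B\g$ is simply connected, $n-2$ layers take $\Cn$ to $\Sp^n$, as shown in Appendix \ref{app:handles}. Taking $s=\lceil n/2\rceil-1$ we find
\begin{equation}\label{e.conn}
\boxed{\ \pi_1(B\g)=0\quad\Longrightarrow\quad\lc(\Cn)\leq\lceil n/2\rceil+1\;.\ }
\end{equation}
This applies to oriented, spin, spin$^c$ and string structures, with bundles for any connected gauge group. It places no condition on $\pi_1(\Cn)$.

\section{Exact values for spin compactifications}
\label{sec:examples}

We now take $\g={\rm Spin}$, and use $\Omega_n^{\rm Spin}=0$ for $n=3,5,7$ \cite{MilnorSpin}. After treating surfaces we show that $\lc\leq2$ for closed connected spin manifolds in several classes. In view of \eqref{e.one}, this determines the minimum:
\begin{equation}\label{e.exact}
\boxed{\ \ell(\Cn)=\lc(\Cn)=\begin{cases}1&\text{if $\Cn$ bounds a spin disc bundle,}\\2&\text{otherwise,}\end{cases}\ }
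\end{equation}
for $n=3$ and $n=6$, and for $n=5$ and $n=7$ if $\Cn$ is simply connected.

\subsection{Riemann surfaces}

The surface $\Sigma_g$ is the orientation double cover of the connected sum of $g+1$ projective planes. The associated interval bundle is an orientable three-manifold, hence spin, and induces a bounding spin structure on $\Sigma_g$. Spin structures on $\Sigma_g$ are classified up to oriented diffeomorphism by the Arf invariant, which is also their bordism class \cite{Johnson}. Every bounding spin structure therefore arises in this way, and $\ell(\Sigma_g)=1$ for all $g$. The count of $g$ changes in \cite{Ruiz} refers to loci that are points or circles, whereas here the locus is a surface.

\subsection{Three-manifolds and the periodic torus}
\label{ss:three}

Suppose $n=2k+1$ and $\Cn\lay\Sp^n$ by surgery on $k$-spheres alone. The complementary dimension is again $k$, so the spheres can serve as partners for one another. If their number is even, one exchange takes $\Cn$ to $\Sp^n$, which is capped by a ball. If it is odd, we add one trivial surgery. One exchange then gives $P_{k+1}$, which is capped by $\Dk^{k+2}\times\Sp^k$. In both cases $\lc\leq2$.

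Every closed connected spin three-manifold is related to $\Sp^3$ by spin surgery on a link \cite{Kaplan}; this is also the case $n=3$ of the last paragraph of Appendix \ref{app:handles}. Hence \eqref{e.exact} holds for $n=3$.

Consider in particular the torus $\To^3_p$ with periodic boundary conditions. The bordism used in \cite{GMSV} is the ``half K3'' $\mathcal B_4$, an elliptic fibration over a disc with twelve nodal fibres. It is spin, with boundary $\To^3_p$ and signature $-8$ \cite{Kirby}. It is built from $\To^2\times\Dk^2$ by attaching twelve 2-handles along vanishing cycles, which alternate between the two basic circles of the fibre \cite{GS}. The piece $\To^2\times\Dk^2$ has one 0-handle, two 1-handles and one 2-handle, and two of the vanishing cycles cancel the 1-handles. Thus $\mathcal B_4$ is a ball with eleven 2-handles.

Adding one trivial surgery we get six pairs of circles, and the sequence
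\begin{equation}
\To^3_p\;\xrightarrow{\ N=\Sigma_6\ }\;\Sp^2\times\Sp^1\;\xrightarrow{\ N=\Sp^1\ }\;\emptyset\;.
\end{equation}
The trivial handle and the cap $\Dk^3\times\Sp^1$ together restore the ball, so the bordism is $\mathcal B_4\cs(\Sp^1\times\Sp^3)$. As a check, its Euler characteristic is $12-2=10$, in agreement with $\sum_j(-1)^{{\rm ind}\,N_j}\chi(N_j)=-\chi(\Sigma_6)=10$.

One change is not enough. Gluing any spin filling of $\To^3_p$ to $\overline{\mathcal B_4}$, Rokhlin's theorem shows that its signature is $8$ modulo $16$. A disc bundle over a base of dimension at most two has $b_2\leq1$. For an interval bundle, the transfer shows that all rational homology comes from the boundary, so the intersection form vanishes. Neither can have such a signature, and therefore
\begin{equation}
\boxed{\ \ell(\To^3_p)=\lc(\To^3_p)=2\;.\ }
\end{equation}
No refinement of the Morse-Bott inequalities can then force thirteen changes on every spin bordism of $\To^3_p$.

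\subsection{Calabi-Yau threefolds and other six-manifolds}

Let $\mathcal C_6$ be any closed connected spin six-manifold. Spin surgery on circles generating its fundamental group gives $\mathcal C_6\lay M$, with $M$ simply connected. We show that $M\lay\Sp^6$, by surgeries of the kind used in Wall's classification \cite{Wall}.

Represent generators of $\pi_2(M)$ by disjoint embedded spheres. Their normal bundles are trivial because $w_2=0$, and surgery on them yields a 2-connected manifold $M'$. Conversely, $M$ is recovered from $M'$ by surgery on the belt spheres, which are disjoint 3-spheres $B_1,\dots,B_r$. The group $H_3(M')$ is free, with a unimodular skew intersection form. The classes of the $B_j$ are mutually orthogonal, so they lie in a Lagrangian direct summand $\Lambda$.

By the Hurewicz theorem and the Whitney trick, a basis of $\Lambda$ is represented by embedded 3-spheres $A_i$ that are disjoint from one another and from the $B_j$. Their normal bundles are trivial since $\pi_2SO(3)=0$. Surgery on the $A_i$ turns $M'$ into a homotopy sphere, and every homotopy six-sphere is diffeomorphic to $\Sp^6$ \cite{KM}. In this $\Sp^6$ the belt 2-spheres of the $A_i$ are disjoint from the $B_j$, and surgery on all of them gives $M$. The spin structure extends over the trace because these spheres are simply connected.

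We thus have $\mathcal C_6\lay M\lay\Sp^6$, and the halving lemma with $s=1$ gives $\lc(\mathcal C_6)\leq2$. In particular, every Calabi-Yau threefold can be taken to nothing through a spin bordism with at most one intermediate topology change, whatever its Hodge numbers, torsion or fundamental group.

\subsection{Simply connected five- and seven-manifolds}

We use Smale's theorem that, for $k\geq3$, a $(k-1)$-connected $2k$-manifold with non-empty $(k-2)$-connected boundary is a ball with $k$-handles attached \cite{Smale}. Since $B{\rm Spin}$ is 3-connected, interior surgery makes a spin six-manifold 2-connected and a spin eight-manifold 3-connected.

A simply connected spin $\mathcal C_5$ therefore bounds a ball with 3-handles. So $\mathcal C_5\lay\Sp^5$ by surgery on 2-spheres, and the first paragraph of section \ref{ss:three} gives $\lc(\mathcal C_5)\leq2$.

For a simply connected spin $\mathcal C_7$, surgery on generators of $\pi_2$ gives $\mathcal C_7\lay M$ with $M$ 2-connected. In turn $M$ bounds a ball with 4-handles, so $M\lay\Sp^7$. A connected sum of this filling with $\mathbb{HP}^2$ raises the number of 4-handles by one, so the total number of surgeries can be made odd. The halving lemma gives $\lc(\mathcal C_7)\leq2$. This includes all simply connected closed $G_2$-manifolds, and completes the proof of \eqref{e.exact}.

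\section{When two changes are not enough}
\label{sec:lower}

We now show that the bound of three in \eqref{e.main} is sharp, and that \eqref{e.conn} needs its hypothesis. The examples use holonomies of large commutator length, whose role for circle compactifications was pointed out in \cite{HR}.

Fix $h\geq2$, and let $E$ be the vector space over $\Z_3$ with basis $a_1,b_1,\dots,a_h,b_h$. Give the set $G_0=E\times\Lambda^2E$ the product
\begin{equation}
(u,\alpha)(v,\alpha')=\left(u+v,\ \alpha+\alpha'+\tfrac12u\wedge v\right).
\end{equation}
This is a finite group of exponent three, in which the commutator of $(u,\alpha)$ and $(v,\alpha')$ is $(0,u\wedge v)$. Put
\begin{equation}
w=\prod_{i=1}^h\left[(a_i,0),(b_i,0)\right]=(0,\omega)\;,\qquad\omega=\sum_{i=1}^ha_i\wedge b_i\;.
\end{equation}
Let $\g$ consist of a spin structure and a bundle for the group $G=G_0\times\Z_3^{\,n-1}$. Take a surface $F$ of genus $h$ with one boundary circle, with holonomies $(a_i,0)$ and $(b_i,0)$ on its standard generators. Take also a torus $\To^{n-1}$ whose holonomies are the standard generators of $\Z_3^{\,n-1}$. With any product spin structure, $F\times\To^{n-1}$ is a bordism to nothing for a torus $\Cn=\To^n$ with holonomy $w$ along its first circle. Its Euler characteristic vanishes for $n\geq2$, so \eqref{e.main} gives $\ell(\Cn)\leq3$ for $n\geq3$.

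\paragraph*{Bordisms without births.} Suppose $(\Bn,\rho)$ is any bordism of this $\Cn$ to nothing with $l$ loci, none of them a birth. All sublevel sets are then connected. We apply van Kampen's theorem to each handle \eqref{e.handle}. If the index is at least two, $S(E_-)$ is connected and surjects onto $\pi_1(N)$, so no new generator is needed. If the index is one, $S(E_-)$ is either a connected double cover of $N$ or two copies of $N$, and one new generator suffices. Hence $\pi_1(\Bn)$ is generated by the image of $\pi_1(\Cn)$ and $l$ further elements. The holonomy group of $\Bn$ contains $\Z_3^{\,n-1}$, so it equals $H_0\times\Z_3^{\,n-1}$, with $H_0\subset G_0$ generated by $w$ and $l$ other elements.

We claim that $w\in[H_0,H_0]$. The abelianization of $H_0$ is a vector space over $\Z_3$, so otherwise there is a homomorphism $H_0\to\Z_3$ sending $w$ to $1$. Together with the $n-1$ coordinates of $\Z_3^{\,n-1}$ it defines $n$ classes in $H^1(\Bn;\Z_3)$, whose restrictions to $\Cn$ are dual to its $n$ circles. Their product evaluates to $\pm1$ on $\Cn$. This is impossible, because $\Cn$ is the boundary of the oriented manifold $\Bn$.

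Let $E_0$ be the image of $H_0$ in $E$. Since $w$ maps to zero, $\dim E_0\leq l$. The claim and the commutator formula give $\omega\in\Lambda^2E_0$. But $\omega$ has rank $2h$, so $E_0=E$ and
\begin{equation}\label{e.rank}
l\geq2h\;.
\end{equation}

\paragraph*{Bordisms with a birth.} Suppose instead that there are at most two loci and that one of them is a birth, with disc bundle $D(E_+)$. The other is the maximum of $\rho$, and must cap $\Cn\sqcup S(E_+)$. A disc bundle over a connected base has disconnected boundary only if it is a trivial interval bundle. The cap is then a cylinder joining $\Cn$ to $S(E_+)$, and $\Bn\simeq D(E_+)$. This bordism has a radial function with one locus and no births, contradicting \eqref{e.rank}.

\vspace{0.25cm}
Since $2h\geq4$, neither case allows two loci or fewer. For every $n\geq3$ and $h\geq2$ these tori therefore have
\begin{equation}
\boxed{\ \ell(\Cn)=3\;,\qquad\lc(\Cn)\geq2h\;.\ }
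\end{equation}

The same group shows that there is no universal bound for $n=1$. A filling of genus $h'$ expresses $w$ as a product of $h'$ commutators, so $h'\geq h$. Critical circles do not contribute to its Euler characteristic $1-2h'$, and there must be at least $2h-1$ critical points.

\section{Conclusions and Outlook}
\label{sec:conc}

For $n\geq3$, the number of topology changes that a smooth cobordism to nothing must contain does not grow with the complexity of the compactification. It is at most four in general, at most three for $n=6$, and at most two for a Calabi-Yau threefold with only its spin structure. The complexity goes into the critical loci, as \eqref{e.weighted} requires. Lower bounds that grow with $\Cn$ must therefore weight the loci by their topology, restrict which loci may occur, or exclude births in the presence of a fundamental group of $B\g$, as in section \ref{sec:lower}.

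The locus responsible for this is the exchange. It is not a shrinking cycle: two sheets of the internal manifold meet along a hypersurface and reconnect. We have not studied which stress-energy would support such a geometry, or how its action compares with that of a bordism with many isolated critical points. The pair $\mathcal B_4$ and $\mathcal B_4\cs(\Sp^1\times\Sp^3)$ for the periodic torus offers a concrete setting for this comparison. Bordisms with singular defects are also outside our treatment, as are manifolds such as K3 that are not boundaries in the chosen structure.

Two topological questions remain. The fourth locus in \eqref{e.main} only corrects a parity, and we have neither removed it in general nor found an example that needs it. For $n=2$ with non-trivial gauge bundles the exchange lemma is unavailable, and our methods do not decide whether a universal bound exists.

\appendix
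\section{Handles of index 1 and $n$}
\label{app:handles}

Here we construct the chain \eqref{e.chain}. Layers account for handles of index $2,\dots,n-1$, so those of index $1$ and $n$ need a separate argument. We write $M\sim_pM'$ if $M$ and $M'$ are joined by a chain of layers with $p$ surgeries in total. We use the standard fact that an embedded circle which is null-homotopic in $B\g$ admits a $\g$-surgery \cite{Kreck}. Its normal bundle is trivial, and the required stable framing is realized because $\pi_1SO(n-1)\to\pi_1SO$ is onto for $n\geq3$.

Choose a handle decomposition of $W$ relative to $\Cn$, ordered by index, with no handle of index $0$ and one of index $n+1$ \cite{Milnor}. Let $a$ and $b$ be the numbers of handles of index $1$ and $n$, and $c$ the number of index $2,\dots,n-1$. Slide the feet of the 1-handles next to the base disc, and keep the following $c$ attaching regions away from that disc. The level above the 1-handles is then $\Cn\cs R$, where $R$ is the boundary of a $\g$-manifold made of a ball and $a$ 1-handles. Reading the top handles upside down, the level $R'$ below the $n$-handles is likewise the boundary of a ball with $b$ 1-handles. The remaining handles give
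\begin{equation}\label{e.middle}
\Cn\cs R\sim_cR'\;.
\end{equation}

Both $R$ and $R'$ are connected sums of manifolds $K$, each the boundary of a ball with one 1-handle, whose $\g$-structure may be non-trivial. The sum $K\cs K$ bounds a ball with two copies of this handle. A circle that runs along the first copy and back along the second is null-homotopic in $B\g$, so it admits a $\g$-surgery. It passes once over the second copy, so the new 2-handle cancels that copy. Hence $K\cs K\lay K$ by one surgery, and
\begin{equation}
R\cs R\sim_aR\;,\qquad R'\cs R'\sim_bR'\;.
\end{equation}
Combining these relations with \eqref{e.middle} we obtain first
\begin{equation}
R'\sim_c\Cn\cs R\sim_a\Cn\cs R\cs R\sim_cR'\cs R\;,
\end{equation}
and then
\begin{equation}
\Cn\cs R'\sim_{2c+a}\Cn\cs R\cs R'\sim_cR'\cs R'\sim_bR'\;.
\end{equation}
This is \eqref{e.chain}, with $m=a+b+3c$. Counting handles gives $\chi(W)-\chi(\Cn)\equiv a+b+c+1$ modulo two, and $\chi(\Cn)$ is even because $\Cn$ is a boundary. Thus $m\equiv\chi(W)+1$.

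Finally, suppose that $B\g$ is simply connected. A circle running once over the handle of $K$ is then null-homotopic in $B\g$, and surgery on it gives $K\lay\Sp^n$. So $R$ and $R'$ are each one layer away from $\Sp^n$, and \eqref{e.middle} yields a chain of layers from $\Cn$ to $\Sp^n$. Their traces compose to a $\g$-bordism with handles of index $2,\dots,n-1$ only. Reordering these by index, and attaching handles of equal index simultaneously \cite{Milnor}, gives a chain of $n-2$ layers, as used in \eqref{e.conn}.

\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, \emph{Instability of the Kaluza-Klein vacuum}, Nucl. Phys. B \textbf{195} (1982) 481.

\bibitem{MV} J.~McNamara and C.~Vafa, \emph{Cobordism classes and the Swampland}, arXiv:1909.10355.

\bibitem{GMSV} I.~Garc\'ia Etxebarria, M.~Montero, K.~Sousa and I.~Valenzuela, \emph{Nothing is certain in string compactifications}, JHEP \textbf{12} (2020) 032, arXiv:2005.06494.

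\bibitem{FHW} B.~Friedrich, A.~Hebecker and J.~Walcher, \emph{Cobordism and bubbles of anything in the string landscape}, arXiv:2310.06021.

\bibitem{Ruiz} I.~Ruiz, \emph{Morse-Bott inequalities, topology change and cobordisms to nothing}, arXiv:2410.21372.

\bibitem{HR} C.~las Heras and I.~Ruiz, \emph{Bordisms between 9d type IIB supergravities and commutator widths of duality groups}, arXiv:2605.15276.

\bibitem{DR} M.~Dierigl and I.~Ruiz, \emph{A missing link: Brane networks and the Cobordism Conjecture}, arXiv:2605.18952.

\bibitem{MTW} F.~Manin, B.~Tshishiku and S.~Weinberger, \emph{Morse complexity of homology classes}, arXiv:2607.20259.

\bibitem{KKNO} U.~Karras, M.~Kreck, W.~D.~Neumann and E.~Ossa, \emph{Cutting and Pasting of Manifolds; SK-Groups}, Publish or Perish (1973).

\bibitem{Asimov} D.~Asimov, \emph{Round handles and non-singular Morse-Smale flows}, Ann. Math. \textbf{102} (1975) 41.

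\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable Periodic Maps}, Springer (1964).

\bibitem{Mazur} B.~Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959) 59.

\bibitem{Bott} R.~Bott, \emph{Nondegenerate critical manifolds}, Ann. Math. \textbf{60} (1954) 248.

\bibitem{MilnorSpin} J.~Milnor, \emph{Spin structures on manifolds}, Enseign. Math. \textbf{9} (1963) 198.

\bibitem{Johnson} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980) 365.

\bibitem{Kaplan} S.~J.~Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. \textbf{254} (1979) 237.

\bibitem{Kirby} R.~C.~Kirby, \emph{The Topology of 4-Manifolds}, Lecture Notes in Math. \textbf{1374}, Springer (1989).

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Amer. Math. Soc. (1999).

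\bibitem{Wall} C.~T.~C.~Wall, \emph{Classification problems in differential topology V. On certain 6-manifolds}, Invent. Math. \textbf{1} (1966) 355.

\bibitem{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres: I}, Ann. Math. \textbf{77} (1963) 504.

\bibitem{Smale} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962) 387.

\bibitem{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. Math. \textbf{149} (1999) 707.

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the h-Cobordism Theorem}, Princeton University Press (1965).

\end{thebibliography}

\end{document}
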